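# A short proof of the quantitative central limit theorem for β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert, Ledoux and Webb proved a Wasserstein rate in the central limit theorem for linear statistics of one-cut β-ensembles. Their proof, and the simpler and sharper one of Angst, Herry, Malicet and Poly, rest on the rigidity theorem of Bourgade, Erdős and Yau. We replace rigidity by an elementary argument whose main step is the expansion of a Vandermonde determinant along a row. The resulting proof is short and self-contained. It gives the optimal rate $1/N$ in every $W_p$, for $V\in C^7$ and $f\in C^6$.

## 1. Introduction

### Setting and result

Fix $\beta>0$. The β-ensemble with potential $V$ is the probability measure on $\mathbb R^N$
$$
\mathbb P(d\lambda)=\frac1Z\,|\Delta(\lambda)|^\beta\prod_{i=1}^N w(\lambda_i)\,d\lambda_i,\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i),\qquad w=e^{-\beta NV}.
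$$
Its equilibrium measure $\mu$ minimizes the energy $\mu(V)-\frac12\iint\log|x-y|\,d\mu\,d\mu$. Put
$$
u(z)=\int\log|z-y|\,\mu(dy),\qquad q=V-u .
$$
After adding a constant to $V$, the Euler–Lagrange conditions that characterize $\mu$ read: $q\ge0$ on $\mathbb R$ and $q=0$ on $\operatorname{supp}\mu$.

On $J=[-1,1]$ let $\varrho(dx)=dx/(\pi\sqrt{1-x^2})$ and $\mu_{sc}(dx)=\frac2\pi\sqrt{1-x^2}\,dx$. For $x,y\in\mathbb R$ write
$$
Dg(x,y)=\frac{g(x)-g(y)}{x-y}=\int_0^1g'(sx+(1-s)y)\,ds,\qquad \mathcal Ug(x)=\int Dg(x,y)\,\varrho(dy).
$$
We make the usual one-cut regularity assumptions.

* **(A1)** $V\in C^7(\mathbb R)$ and $\liminf_{|x|\to\infty}V(x)/\log|x|>1$.
* **(A2)** $\mu=S\mu_{sc}$, where $S=\frac12\,\mathcal U(V')$, and $S>0$ on $J$.
* **(A3)** $q>0$ outside $J$.

The formula for $\mu$ in (A2) is the classical one for an equilibrium measure with support $J$ [PS, Theorem 11.2.4].

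Let $\Lambda=\sum_i\delta_{\lambda_i}$, $\nu=\Lambda-N\mu$ and $\|g\|_{C^k}=\max_{j\le k}\sup_{\mathbb R}|g^{(j)}|$. As in [LLW], define
$$
\mathbf m(f)=\frac{f(1)+f(-1)}2-\varrho(f)-\frac12\,\mu_{sc}\Big(\frac{S'}S\,\mathcal Uf\Big),\qquad
\mathbf\Sigma(f)=\frac14\iint Df(x,y)^2(1-xy)\,\varrho(dx)\varrho(dy).
$$

**Theorem 1.** *Assume (A1)–(A3) and let $1\le p<\infty$. There are $C$ and $N_0$, depending only on $V,\beta,p$, with the following property. Let $f\in C^6(\mathbb R)$ be non-constant on $J$, with $\|f\|_{C^6}<\infty$, and put*
$$
X=\nu(f)-\Big(\frac1\beta-\frac12\Big)\mathbf m(f),\qquad \sigma^2=\frac2\beta\,\mathbf\Sigma(f).
$$
*Then for all $N\ge N_0$,*
$$
W_p\big(X,\mathcal N(0,\sigma^2)\big)\le\frac CN\Big(\|f\|_{C^6}+\frac{\|f\|_{C^6}^2}{\sigma}\Big).
$$

### Previous results

The central limit theorem is due to Johansson [J] for polynomial $V$. It was extended to analytic potentials in [BG, Sh] and to finitely differentiable ones in [BLS].

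The main theorem of Lambert, Ledoux and Webb [LLW, Theorem 1.2] takes $\kappa\ge5$, $V\in C^{\kappa+3}$ with $\inf V''>-\infty$, and $f\in C_c^{\kappa+4}$. It gives
$$
W_2\big(X/\sigma,\mathcal N(0,1)\big)=O(N^{-\theta+\varepsilon}),\qquad \theta=\min\Big\{\frac{2\kappa-9}{2\kappa+11},\frac23\Big\}.\tag{1}
$$
Theorem 1 contains (1) for every $\kappa\ge5$. The printed statement in [LLW] needs two corrections, both justified in Section 6.

* It has $\frac12-\frac1\beta$ in place of $\frac1\beta-\frac12$. This is a sign misprint.
* It does not list (A3). We show that (A3) follows from the rigidity estimate used there, and that (1) is false without it.

The best previous result in this setting, with the simplest proof I know of, is due to Angst, Herry, Malicet and Poly [AHMP]. For $V\in C^7$ with $\inf V''>-\infty$, they obtain the $W_p$ rate $N^{-1+\varepsilon}$ for $f\in C^6$ and $N^{-1}$ for $f\in C^{14}$. They also treat total variation and vectors of statistics, which we do not. The rate $N^{-1}$ is optimal in general [LLW, Theorem 1.4].

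Where [LLW] diagonalizes the so-called master operator, [AHMP] only inverts it. Both papers control their error terms by the rigidity theorem of [BEY], which is proved by a multiscale analysis of the loop equations.

A second route starts from energy concentration and a large deviation principle for outliers, and then iterates the hierarchy of loop equations [BG]. It was recently combined with Stein's method in [DLP], for varying temperature, $V$ analytic near $J$, and sufficiently smooth $f$.

### What is new

The new ingredient is Section 2, which shows directly that linear statistics are $O(\log N)$. It uses no rigidity, local law, loop equation, energy estimate, large deviation principle or functional inequality. After it, one integration by parts gives the rate $(\log N)^2/N$, and hence (1).

A few more lines remove the logarithm. This lowers the regularity required in [AHMP] for the optimal rate from $C^{14}$ to $C^6$, and no lower bound on $V''$ is needed.

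Sections 3–5 follow the scheme of [AHMP], with a short direct proof of each step. Beyond the setting above, only textbook analysis is used.

**Conventions.** Constants $c,C>0$ depend only on $V,\beta,p$, and $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm. The Chebyshev polynomials of the first and second kind are $T_k$ and $U_k$. Fix $L>1$ such that $S>0$ on $I=[-L,L]$, and let $\Omega$ be the event that all $\lambda_i$ lie in $I$.

Since $q\ge0$ and $q(x)\ge c\log|x|$ for large $|x|$, for $N\ge N_0$ we have
$$
\int_{\mathbb R}e^{-\beta Nq}\,dx\le C,\qquad \int_{\mathbb R\setminus I}e^{-\beta Nq}\,dx\le Ce^{-cN}.\tag{2}
$$
The second bound is the only place where (A3) is used.

## 2. Linear statistics are $O(\log N)$

For a nonzero polynomial $P$ of degree at most $N$, put
$$
\|P\|_*=\sup_{z\in\mathbb C}|P(z)|e^{-Nu(z)},\qquad A(P)=\int_{\mathbb R}|P|^\beta w\,dx .
$$
Since $V=u+q$,
$$
|P|^\beta w\le\|P\|_*^\beta\,e^{-\beta Nq}\ \text{ on }\mathbb R,\qquad\text{hence}\qquad A(P)\le C\|P\|_*^\beta.\tag{3}
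$$
We need two crude facts of a kind standard for weighted polynomials (see [ST]).

**Lemma 2.**

(a) *$\|P\|_*^\beta\le CN^2A(P)$ for every such $P$.*

(b) *Some monic polynomial $R$ of degree $N$ satisfies $\|R\|_*\le CN^4$.*

*Proof.* The density of $\mu$ is bounded and $\log(1+t)\le\sqrt t$. So for $z\in\mathbb C$ and $\delta>0$,
$$
\int\log(|z-y|+\delta)\,\mu(dy)-u(z)\le\sqrt\delta\int|z-y|^{-1/2}\mu(dy)\le C\sqrt\delta.\tag{4}
$$
In particular $|u(z)-u(z')|\le C|z-z'|^{1/2}$. The function $\log|P|-Nu$ is subharmonic off $J$ and bounded above. By the maximum principle, the supremum $\|P\|_*$ is attained at some $x_0\in J$.

(a) On the disc $|z-x_0|\le N^{-2}$ we have $N|u(z)-u(x_0)|\le C$, hence $|P(z)|\le C|P(x_0)|$. Cauchy's estimate gives $|P'|\le CN^2|P(x_0)|$ on the disc of half the radius. Thus $|P(x)|\ge\frac12|P(x_0)|$ when $|x-x_0|\le cN^{-2}$. Integrate $|P|^\beta w$ over those $x$ that lie in $J$, where $w=e^{-\beta Nu}$.

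(b) Define $y_0,\dots,y_N\in J$ by $\mu([-1,y_j])=j/N$, and let $R(x)=\prod_{j=1}^N(x-y_j)$. Comparing sum and integral on each $[y_{j-1},y_j]$ gives
$$
\Big|\sum_{j=1}^N\varphi(y_j)-N\mu(\varphi)\Big|\le\text{total variation of }\varphi\text{ on }J.\tag{5}
$$
For $x\in J$ take $\varphi(y)=\log(|x-y|+N^{-2})$, whose total variation is at most $2\log(3N^2)$. With (4) this gives $\log|R(x)|\le Nu(x)+4\log N+C$ on $J$, where $\|R\|_*$ is attained. ∎

Let $P_\lambda(z)=\prod_{i=1}^N(z-\lambda_i)$ and
$$
h(z)=\int\log|z-y|\,\nu(dy),\qquad M=\sup_{\mathbb C}h=\log\|P_\lambda\|_* .
$$
We have $M\ge0$ because $h$ vanishes at infinity.

**Proposition 3.**

(i) *$\mathbb P(\Omega^c)\le Ce^{-cN}$.*

(ii) *$\mathbb E\,e^{\beta M}\le CN^{3+5\beta}$. Consequently $\|M\|_p\le C\log N$.*

*Proof.* (i) Given the other particles, $\lambda_1$ has density $|P|^\beta w/A(P)$, where $P(x)=\prod_{i\ge2}(x-\lambda_i)$. By (3) and Lemma 2(a), this density is at most $CN^2e^{-\beta Nq}$. Now use (2) and a union bound.

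(ii) Let $x=(x_0,\dots,x_N)$, and let $\hat x_j$ be $x$ with $x_j$ deleted. Let $R$ be a polynomial of degree at most $N$, with coefficient $r$ in degree $N$. In the Vandermonde determinant, replace the row $(x_j^N)_j$ by $(R(x_j))_j$ and expand along it:
$$
r\,\Delta(x)=\sum_{j=0}^N(-1)^{N-j}R(x_j)\,\Delta(\hat x_j).\tag{6}
$$
For the monic $R$ of Lemma 2(b), this gives
$$
|P_{\hat x_0}(x_0)|^\beta\,|\Delta(\hat x_0)|^\beta=|\Delta(x)|^\beta\le(N+1)^\beta\sum_{j=0}^N|R(x_j)|^\beta\,|\Delta(\hat x_j)|^\beta .
$$
Integrating against $Z^{-1}\prod_{j=0}^Nw(x_j)\,dx_j$, we get
$$
\mathbb E\,A(P_\lambda)\le(N+1)^{\beta+1}A(R).
$$
By Lemma 2 and (3), $e^{\beta M}\le CN^2A(P_\lambda)$ and $A(R)\le CN^{4\beta}$. This proves the first claim. The second follows from $\mathbb P(M>t)\le CN^{3+5\beta}e^{-\beta t}$. ∎

Confining particles by weighted polynomial inequalities, as in (i), is an idea of Bloom [Bl] and Ameur [Am]. Part (ii) is a positive-temperature version of Fekete's comparison of the transfinite diameter with the Chebyshev constant [F].

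The one-sided bound $h\le M$ controls linear statistics from both sides. The reason, as in Carathéodory's inequality, is that the Fourier coefficients of a nonnegative function are bounded by its mean. Put
$$
t_k(x)=T_k(x/L),\qquad B=\sup\{|\nu(g)|:\|g\|_{C^2}\le1\}.
$$

**Proposition 4.** *On $\Omega$,*
$$
|\nu(t_k)|\le kM\quad(k\ge1),\qquad B^2\le C\sum_{k\ge1}k^{-4}\nu(t_k)^2.\tag{7}
$$
*Consequently $\|B\|_p\le C\log N$.*

*Proof.* Let $\varrho_I$ be the arcsine law on $I$. For $y\in I$ and $k\ge1$ we have the classical integrals
$$
\int\log|x-y|\,\varrho_I(dx)=\log\frac L2,\qquad \int\log|x-y|\,t_k(x)\,\varrho_I(dx)=-\frac{t_k(y)}k .
$$
They restate the Fourier series $\log|2\cos s-2\cos t|=-2\sum_{k\ge1}k^{-1}\cos ks\cos kt$.

On $\Omega$ the measure $\nu$ is carried by $I$, and it has total mass zero. Hence $\varrho_I(h)=0$ and
$$
\frac{|\nu(t_k)|}k=\big|\varrho_I\big((M-h)\,t_k\big)\big|\le\varrho_I(M-h)=M .
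$$

If $\|g\|_{C^2}\le1$, the function $s\mapsto g(L\cos s)$ has second derivative bounded by $C$. So $g=\sum_kg_kt_k$ uniformly on $I$, with $\sum_k k^4g_k^2\le C$ by Parseval's identity. Cauchy–Schwarz gives the second bound in (7).

Thus $B\le CM$ on $\Omega$. Since $B\le2N$ always, Proposition 3 finishes the proof. ∎

## 3. Inverting the master operator

The master operator and its Gaussian counterpart are
$$
\Xi g(x)=V'(x)g(x)-\int Dg(x,y)\,\mu(dy),\qquad \Xi_0g(x)=2x\,g(x)-\int Dg(x,y)\,\mu_{sc}(dy).
$$
It is well known that $\Xi$ can be inverted near $J$ (see [BLS, Section 3]). We use a single formula on both sides of the edges $\pm1$, so no matching of derivatives is needed.

Fix a smooth $\chi$ with compact support in $\{S>0\}$ and $\chi=1$ on $I$, and set
$$
\psi=\chi\,\frac{\mathcal Uf}{2S}.
$$
The integral formula for $D$ shows that $\mathcal U$ costs at most one derivative. Hence $S\in C^5$ and $\|\psi\|_{C^5}\le C\|f\|_{C^6}$.

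**Lemma 5.** *We have $\Xi\psi=f-\varrho(f)$ on $I$. Moreover $\mu(\psi')=\mathbf m(f)$ and $\mu(f'\psi)=2\mathbf\Sigma(f)$.*

*Proof.* We first check Tricomi's identity: for $g\in C^2(\mathbb R)$,
$$
\Xi_0\,\mathcal Ug=2\big(g-\varrho(g)\big)\quad\text{on all of }\mathbb R.\tag{8}
$$
Note that $D(xg)(x,y)=x\,Dg(x,y)+g(y)$, and that $\varrho(T_k)=\mu_{sc}(U_k)=0$ for $k\ge1$. So the sequences $\mathcal UT_k$ and $\int DU_k(\cdot,y)\,\mu_{sc}(dy)$ inherit the recurrence $p_{k+1}=2xp_k-p_{k-1}$. From $k=0,1$ we find that they equal $U_{k-1}$ and $2U_{k-1}$ respectively, where $U_{-1}=0$. Hence $\Xi_0\mathcal UT_k=2xU_{k-1}-2U_{k-2}=2T_k$ for $k\ge1$. This proves (8) for polynomials, and $C^2$ approximation on compact intervals gives the general case.

*The equation.* By (8) with $g=V'$, the function $\Xi_0S-V'$ is constant on $\mathbb R$. For $|x|<1$ we have $\mathrm{pv}\!\int\mu_{sc}(dy)/(x-y)=2x$, so
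$$
\Xi_0S(x)=\mathrm{pv}\!\int\frac{\mu(dy)}{x-y}=u'(x)=V'(x).
$$
Thus $\Xi_0S=V'$ everywhere. The product rule $D(S\psi)(x,y)=\psi(x)DS(x,y)+S(y)D\psi(x,y)$ now gives $\Xi\psi=\Xi_0(S\psi)$. On $I$ we have $S\psi=\frac12\mathcal Uf$, so (8) proves the first claim.

*The mean.* Integration by parts gives
$$
\mu(\psi')=\varrho(x\,\mathcal Uf)-\tfrac12\,\mu_{sc}\big(\mathcal Uf\cdot S'/S\big).
$$
Since $\mu_{sc}=2(1-x^2)\varrho$, we have $\Xi_0g(\pm1)=2\varrho((x\pm1)g)$. Averaging (8) over the two points $\pm1$ therefore gives $\varrho(x\,\mathcal Uf)=\frac12(f(1)+f(-1))-\varrho(f)$.

*The variance.* We have $\mu(f'\psi)=\frac12\mu_{sc}(f'\,\mathcal Uf)$, and $\mu_{sc}(T_k'\,\mathcal UT_l)=k\delta_{kl}$. By bilinearity and density in $C^1(J)$, it suffices to show
$$
\iint DT_k\,DT_l\,(1-xy)\,d\varrho\,d\varrho=k\delta_{kl}.
$$
Write $x=\cos(s+t)$ and $y=\cos(s-t)$ with $s,t$ independent uniform angles. Then
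$$
DT_k=\frac{\sin ks\,\sin kt}{\sin s\,\sin t},\qquad 1-xy=\sin^2s+\sin^2t.
$$
So the integral equals $2\,\mathbb E[\sin ks\sin ls]\;\mathbb E[\sin kt\sin lt/\sin^2t]=k\delta_{kl}$. ∎

## 4. Normal approximation

The next lemma is a one-dimensional form of bounds in [LNP, LLW, AHMP]. The interpolation goes back to [OV].

**Lemma 6.** *Let $X,a,\tau$ be bounded random variables such that*
$$
\mathbb E[(X-a)\,g(X)]=\mathbb E[\tau\,g'(X)]\quad\text{for all smooth }g.\tag{9}
$$
*Let $G$ be a standard Gaussian and $\sigma>0$. Then*
$$
W_p(X,\sigma G)\le\|a\|_p+\|G\|_p\,\|\tau-\sigma^2\|_p/\sigma .
$$

*Proof.* By scaling, assume $\sigma=1$. Take $G$ independent of $(X,a,\tau)$. For $0<t\le\pi/2$ put
$$
X_t=X\cos t+G\sin t,\qquad Y_t=(1-\tau)\,G\cos t-a\sin t .
$$
Let $\varphi'\in C_c^\infty(\mathbb R)$. By (9), followed by Gaussian integration by parts,
$$
\sin t\;\mathbb E[(X-a)\varphi'(X_t)]=\sin t\cos t\;\mathbb E[\tau\varphi''(X_t)]=\cos t\;\mathbb E[\tau G\varphi'(X_t)].
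$$
Therefore
$$
\frac d{dt}\mathbb E\varphi(X_t)=\mathbb E[(G\cos t-X\sin t)\varphi'(X_t)]=\mathbb E[Y_t\,\varphi'(X_t)].
$$

The distribution function $F_t(x)$ of $X_t$ is smooth in $(t,x)$, with $\partial_xF_t>0$. The left side above equals $-\int\varphi'\,\partial_tF_t\,dx$. So $v_t=-\partial_tF_t/\partial_xF_t$ satisfies $v_t(X_t)=\mathbb E[Y_t\mid X_t]$.

The quantile function $Q_t=F_t^{-1}$ obeys $\partial_tQ_t=v_t\circ Q_t$, whence $\|\partial_tQ_t\|_{L^p(0,1)}=\|v_t(X_t)\|_p\le\|Y_t\|_p$. It follows that
$$
W_p(X_\varepsilon,G)\le\|Q_\varepsilon-Q_{\pi/2}\|_{L^p(0,1)}\le\int_0^{\pi/2}\|Y_t\|_p\,dt\le\|a\|_p+\|G\|_p\|\tau-1\|_p .
$$
Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 1

**Step 1: one integration by parts.** The density of $\mathbb P$ is $Z^{-1}e^{-\beta H}$, where $H=N\sum_iV(\lambda_i)-\log|\Delta(\lambda)|$. For smooth $g$,
$$
\sum_i\int\partial_i\big(\psi(\lambda_i)\,g(X)\,e^{-\beta H}\big)\,d\lambda=0 .
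$$
This holds for every $\beta>0$, since $\psi$ has compact support and $|t|^\beta$ is locally absolutely continuous. Dividing by $\beta NZ$ gives
$$
\mathbb E\Big[g(X)\Big(\frac1N\sum_i\psi(\lambda_i)\,\partial_iH-\frac{\Lambda(\psi')}{\beta N}\Big)\Big]=\mathbb E\Big[g'(X)\,\frac{\Lambda(f'\psi)}{\beta N}\Big].\tag{10}
$$

The energy of the image of $\mu$ under $x\mapsto x+t\psi(x)$ is minimal at $t=0$. Differentiating gives $\mu(V'\psi)=\frac12\iint D\psi\,d\mu\,d\mu$. Substituting $\Lambda=N\mu+\nu$, we therefore find
$$
\begin{aligned}
\sum_i\psi(\lambda_i)\,\partial_iH
&=N\Lambda(V'\psi)-\frac12\iint D\psi\,d\Lambda\,d\Lambda+\frac12\Lambda(\psi')\\
&=N\nu(\Xi\psi)-\frac12\iint D\psi\,d\nu\,d\nu+\frac12\Lambda(\psi').
\end{aligned}
$$
By Lemma 5, (10) is thus exactly (9), with the bounded random variables
$$
a=\nu(f-\Xi\psi)+\frac1{2N}\iint D\psi\,d\nu\,d\nu+\Big(\frac1\beta-\frac12\Big)\frac{\nu(\psi')}N,\qquad
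\tau=\sigma^2+\frac{\nu(f'\psi)}{\beta N}.
$$

**Step 2: the error terms.** The function $f-\Xi\psi$ is constant on $I$ and bounded by $C\|f\|_{C^6}$ on $\mathbb R$. So the first term of $a$ vanishes on $\Omega$ and is always at most $CN\|f\|_{C^6}$ in absolute value.

Next, $|\partial_x^i\partial_y^jD\psi|\le\|\psi\|_{C^5}$ for $i,j\le2$. Applying the definition of $B$ in each variable gives $|\iint D\psi\,d\nu\,d\nu|\le B^2\|\psi\|_{C^5}$. Hence
$$
|a|\le C\|f\|_{C^6}\Big(N\mathbf 1_{\Omega^c}+\frac{B+B^2}N\Big),\qquad
|\tau-\sigma^2|\le C\|f\|_{C^6}^2\,\frac BN.\tag{11}
$$
Lemma 6 and Propositions 3(i) and 4 now give the bound of Theorem 1 with an extra factor $(\log N)^2$. **This already proves the theorem (1) of Lambert, Ledoux and Webb.**

**Step 3: removing the logarithm.** By (11) and Lemma 6, it suffices to show that $\|B\|_p\le C$ for every even integer $p\ge2$. As in [AHMP], we feed the first estimate back in. Taking $g(x)=x^{p-1}$ in (9) and using Hölder's inequality gives
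$$
\|X\|_p^2\le\|a\|_p\|X\|_p+(p-1)\|\tau\|_p.\tag{12}
$$

By Markov's inequality for polynomials, $|t_k^{(j)}|\le k^{2j}$ on $I$. Extend $t_k|_I$ beyond $\pm L$ by its Taylor polynomials of degree six at these points, and multiply by $\chi$. This gives a function $f$ equal to $t_k$ on $I$, with $\|f\|_{C^6}\le Ck^{12}$. On the smaller interval $J$ we have $|t_k|\le1$ and $|t_k'|\le k/\sqrt{L^2-1}$. Hence $|\mathbf m(f)|+\sigma\le Ck$.

Let $k\le k_0=N^{1/25}$. For this $f$, (11) and Propositions 3(i) and 4 give $\|a\|_p+\|\tau-\sigma^2\|_p\le C$. By (12), $\|X\|_p\le Ck$, and so $\|\mathbf 1_\Omega\,\nu(t_k)\|_p\le Ck$.

For $k>k_0$ we keep the bound $|\nu(t_k)|\le kM$ on $\Omega$. By (7) and the triangle inequality in $L^{p/2}$,
$$
\|\mathbf 1_\Omega B\|_p^2\le C\sum_{k\le k_0}k^{-2}+C(\log N)^2\sum_{k>k_0}k^{-2}\le C .
$$
Finally, $\|\mathbf 1_{\Omega^c}B\|_p\le2N\,\mathbb P(\Omega^c)^{1/p}\le C$. Theorem 1 is proved. ∎

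## 6. The two corrections to the printed statement

This section is not used in the proof. It shows that Theorem 1 gives up nothing relative to [LLW].

**The sign.** For $V(x)=x^2$, scaling the partition function gives exactly
$$
\mathbb E\sum_i\lambda_i^2=\frac N4+\frac12\Big(\frac1\beta-\frac12\Big).
$$
Since $\mu_{sc}(x^2)=\frac14$ and $\mathbf m(x^2)=\frac12$, this confirms our sign. It is also the sign that appears in [LLW, Proposition 5.1].

**Assumption (A3).** This condition is explicit in [BG, BLS, DLP], and it is known to be needed (see [DLP, Section 1.2]). Here is a short proof.

Assume only (A1) and (A2). Let $K$ be a compact interval disjoint from $J$, on which constants may now depend. Let $R$ be the polynomial of Lemma 2(b), built with $N-1$ in place of $N$. Since $u$ is bounded below, $A(R)\le CN^{4\beta}$. By (5) with $\varphi(y)=\log|x-y|$, we have $|R|\ge ce^{Nu}$ on $K$.

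Now $r=0$ in (6), so
$$
|R(x_0)|^\beta|\Delta(\hat x_0)|^\beta\le N^\beta\sum_{j=1}^N|R(x_j)|^\beta|\Delta(\hat x_j)|^\beta .
$$
Integrating against $Z^{-1}\mathbf 1_K(x_0)\prod_jw(x_j)\,dx_j$ gives $\int_K|R|^\beta w\,dx\le N^\beta A(R)\,\mathbb E\Lambda(K)$. Hence
$$
\mathbb E\,\Lambda(K)\ge cN^{-5\beta}\int_Ke^{-\beta Nq}\,dx.\tag{13}
$$

*Rigidity implies (A3).* Suppose $q$ vanishes at a point outside $J$, and centre $K$ there. As $q$ is Lipschitz on $K$, the integral in (13) is at least $c/N$. So $K$ contains a particle with probability at least $cN^{-5\beta-2}$. The rigidity estimate quoted in [LLW, Theorem 1.7] would bound this probability by $e^{-N^c}$. Thus (A3) holds for every potential for which that estimate is valid.

*Without (A3), the bound (1) is false.* Let $q_0$ be the function $q$ of the potential $x^2$. Take $\eta\in C_c^\infty((2,5))$ with $0\le\eta\le1$ and $\eta=1$ on $K=[3,4]$, and put $V=x^2-\eta q_0$. The Euler–Lagrange conditions show that $\mu=\mu_{sc}$ and $q=(1-\eta)q_0$. So $V$ satisfies all the printed hypotheses of [LLW], for every $\kappa$.

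For $\beta=1/10$, (13) gives $\mathbb E\,\nu(\eta)\ge cN^{-1/2}$. On the other hand, let $f\in C_c^\infty$ be non-constant on $J$. The functions $f$ and $f+\eta$ have the same $\mathbf m$ and $\mathbf\Sigma$. Applying (1) to both with $\kappa=25$ would give $\mathbb E\,\nu(\eta)=O(N^{-2/3+\varepsilon})$, a contradiction.
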